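\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\limone}{{\varprojlim}^{1}}

\title{Enochs' conjecture and finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begingroup
\renewcommand{\thefootnote}{}
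\footnotetext{\textit{2020 Mathematics Subject Classification.} Primary 16D90; Secondary 16G60, 16E30, 13C05, 03E55.}
\endgroup

\begin{abstract}
Suppose that there is no uncountable measurable cardinal.
We prove that a finite-dimensional algebra over a perfect field satisfies Enochs' conjecture if and only if it has finite representation type, and that a complete commutative Noetherian local ring satisfies it if and only if it is a principal ideal ring.
\end{abstract}

\section{Introduction}

Rings have an identity, and modules are taken on the right.
Let $\cC$ be a class of $R$-modules closed under isomorphisms.
A map $p:C\to X$ with $C\in\cC$ is a \emph{$\cC$-precover} when $\Hom_R(C',p)$ is onto for all $C'\in\cC$.
It is a \emph{$\cC$-cover} when, in addition, the only endomorphisms $s$ with $ps=p$ are automorphisms.
The class is \emph{covering} when each module has a cover.

By a theorem of Enochs \cite{Enochs81}, precovers can be improved to covers as soon as $\cC$ is closed under filtered colimits.
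He asked whether this closure property is also necessary; see \cite[\S~5.4]{GT} and \cite[\S~5]{AHT}.
We consider the problem for one ring at a time.
\par\medskip\noindent
\textbf{Conjecture} (Enochs, for the ring $R$). \emph{If a class of $R$-modules is covering, then it contains all filtered colimits of its members.}
\par\medskip

Under additional set-theoretic assumptions, the conjecture was verified for the classes $\Add X$ by \v{S}aroch \cite{Saroch} (see also Cort\'es-Izurdiaga--Poveda \cite{CP}), and for classes filtered by a set of modules by Bazzoni--\v{S}aroch \cite{BS}.
The closest earlier work is that of Zhang \cite{Zhang}, who found a counterexample on the assumption that there is no uncountable measurable cardinal.
Zhang's ring is built from the infinite row-finite matrices over $\mathbb F_2$; it is uncountable, noncommutative and not Noetherian.
This leaves open which familiar rings satisfy the conjecture.

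Under the same assumption, we answer this for finite-dimensional algebras over perfect fields and for complete commutative Noetherian local rings.
\par\medskip\noindent
\textbf{Theorem} (see Theorems~\ref{thm:algebras} and~\ref{thm:commutative}). \emph{Suppose that there is no uncountable measurable cardinal.}
\begin{enumerate}
\item \emph{A finite-dimensional algebra over a perfect field satisfies Enochs' conjecture if and only if it has finite representation type.}
\item \emph{The conjecture fails for every commutative ring $R$ having a maximal ideal $\mathfrak m$ with $\dim_{R/\mathfrak m}\mathfrak m/\mathfrak m^2\ge2$.
A complete commutative Noetherian local ring satisfies it if and only if it is a principal ideal ring.}
\end{enumerate}

In (1), the covering class that we construct contains every finite-dimensional module, and yet omits a module of countable dimension.
By Scott's theorem \cite{Scott}, our assumption is a consequence of $V=L$.
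\par\medskip\noindent
\textbf{Corollary.} \emph{If $V=L$, then Enochs' conjecture fails for $\mathbb Z[t]$, for $\mathbb C[a,b]$, for the complex path algebra of every finite connected acyclic quiver which is not Dynkin, and for the ring $\mathbb F_2[a,b]/(a,b)^2$ with eight elements.}
\par\medskip

From \cite{Zhang} we take the idea of obtaining covers as universal extensions by a power of a slender module $K$, together with the ultrafilter argument for slenderness, which goes back to \L o\'s.
That construction has $\End K$ a field and passes to a morphism category.
Neither is available over a local algebra, where any two nonzero modules have a nonzero map between them.
We use pure extensions instead, and work modulo the maps which factor through sums of copies of one finite-dimensional module.
Our $K$ is the space of sections, with infinitely many prescribed poles, of a family of modules over the projective line.
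For the Kronecker algebra such modules are among the rank one modules of Ringel \cite{Ringel79}; compare also \cite{Ringel99}.
Kronecker modules can be carried to other algebras by representation embeddings \cite{Bongartz16,Enomoto}, but these need not be full, and we do not use them.

We do not remove the set-theoretic assumption, and two cases of the classification remain undecided.
For the second we prove the conjecture, in ZFC, for extension-closed classes (Proposition~\ref{prop:positive}).
\begin{question}
\leavevmode
Suppose that there is no uncountable measurable cardinal.
\begin{enumerate}
\item Does Enochs' conjecture fail for every Artin algebra of infinite representation type?
\item Does it hold for every Dedekind domain, and in particular for $\mathbb Z$?
\end{enumerate}
\end{question}

\section{Notation and preliminaries}

\paragraph{Pure extensions.}
We write $X^I$ for a direct power, $X^{(I)}$ for a direct sum of copies of $X$, and $\Add X$ for the class of summands of the modules $X^{(I)}$.
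The pure exact sequences form a subgroup $\Pext(X,Y)\subseteq\Ext^1(X,Y)$, which can be computed from a pure-projective resolution of $X$.
It vanishes if $X$ is pure-projective or $Y$ is pure-injective.

\begin{fact}\label{fact:pext}
The functor $\Pext(X,-)$ commutes with products.
If $M$ is the union of finitely presented submodules $M_1\subseteq M_2\subseteq\cdots$, then $\Pext(M,Y)\cong\limone\Hom(M_n,Y)$.
\end{fact}

\begin{lemma}\label{lem:tower}
Let $U_1\supseteq U_2\supseteq\cdots$ be nonzero vector spaces of countable dimension with zero intersection.
Any tower of abelian groups which maps onto $(U_n)$ has nonzero $\limone$.
\end{lemma}
\begin{proof}
The functor $\limone$ is right exact on towers, and $\limone U_n$ is the cokernel of $U_1\to\varprojlim U_1/U_n$.
Infinitely many inclusions are proper, so the target has uncountable dimension.
\end{proof}

\paragraph{Maps through a finitely generated module.}
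Let $N$ be a finitely generated module over an Artin algebra.
Denote by $[N]$ the ideal of maps which factor through a module in $\Add N$.

\begin{fact}[see \cite{CB,KS}]\label{fact:add}
The class $\Add N$ is closed under products and filtered colimits.
Its members are pure-projective and pure-injective.
\end{fact}

\begin{lemma}\label{lem:strip}
Every module has a decomposition $Y=Y'\oplus Y''$ such that $Y''\in\Add N$ and the ideal $[N]$ of $\End Y'$ is nilpotent.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:add} and Zorn's lemma, there is a submodule $Y''$ maximal among the pure submodules of $Y$ lying in $\Add N$, and it has a complement $Y'$.
No nonzero summand of $N$ is a summand of $Y'$.
Hence all composites $N\to Y'\to N$ lie in $\rad\End N$, and any composite $N^{(I)}\to Y'\to N^{(J)}$ is a matrix over this radical.
If $(\rad\End N)^n=0$, a product of $n+1$ endomorphisms of $Y'$ from $[N]$ is therefore zero.
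\end{proof}

\paragraph{Kronecker modules.}
Fix a field $k$ and put $\Omega=k(t)$.
Sheaves live on $\mathbb P^1_k$, and $\cO(n)$ means $\cO(n\infty)\subseteq\Omega$.
By a \emph{point} we mean a monic irreducible polynomial in $k[t]$.
For a set $D$ of points, $\cO(D)\subseteq\Omega$ is the flat sheaf of functions with at most simple poles in $D$ and no other poles, and $\mathcal E(D)=\mathcal E\otimes\cO(D)$.
The space $B_D=H^0(\cO(D))$ has a basis formed by $1$ and the $t^m/\pi$ with $\pi\in D$ and $0\le m<\deg\pi$.
Let $B_{D,m}$ be the subspace of functions vanishing to order at least $m$ at infinity.

A \emph{Kronecker module} is a pair of linear maps $(a,b:X_1\to X_2)$.
For a vector space $W$ over a rational function field $k(x)$, put $X(W)=(1,x:W\to W)$.
Put also
\[
X_D=(1,t:B_{D,1}\to B_D)\ \subseteq\ X_\Omega=(1,t:\Omega\to\Omega).
\]
A morphism $\varphi:X_D\to X(W)$ is a linear map $B_D\to W$ with $\varphi(tf)=x\varphi(f)$ for $f\in B_{D,1}$.
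On the above basis this forces $\varphi(f)=f(x)\varphi(1)$.
The same formula holds on $X_\Omega$, so evaluation at $1$ gives
\begin{equation}\label{eq:eval}
\Hom(X_\Omega,X(W))\cong\Hom(X_D,X(W))\cong W.
\end{equation}

We need two consequences of Kronecker's normal form for matrix pencils.
\begin{fact}\label{fact:kronecker}
\leavevmode
\begin{enumerate}
\item A finite-dimensional indecomposable Kronecker module over $k$ either embeds in $X_\Omega$ or has no nonzero morphism to $X_\Omega$.
\item A finite-dimensional Kronecker module over $\Omega$ has the form $(Z\otimes_k\Omega)\oplus X(W)$, where $Z$ is a finite-dimensional Kronecker module over $k$, and $x$ is an $\Omega$-linear operator on $W$ with no eigenvalue algebraic over $k$.
\end{enumerate}
\end{fact}
In (1), the first alternative holds for the preprojective modules.
For (2), note that a monic irreducible polynomial over $\Omega$ with a root algebraic over $k$ has its coefficients in $k$.

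\paragraph{Measurable cardinals.}
Set theory enters only through the next lemma.
Its proof is the argument used in \cite[Proposition~3.5]{Zhang}.

\begin{lemma}\label{lem:ideal}
Suppose that there is no uncountable measurable cardinal.
Let $\mathcal Z$ be an ideal of subsets of $I$.
Assume that there is no sequence $(J_n)_{n<\omega}$ of subsets outside $\mathcal Z$ such that each $i\in I$ lies in only finitely many $J_n$.
Then $\mathcal Z$ contains a cofinite set.
\end{lemma}
\begin{proof}
If a countable union of members of $\mathcal Z$ were outside $\mathcal Z$, removing the first $n$ members from it would give a forbidden sequence.
So $\mathcal Z$ is closed under countable unions.
An infinite antichain in $\mathcal P(I)/\mathcal Z$ would also give such a sequence, so this Boolean algebra is finite.
Each of its atoms defines a countably complete ultrafilter on $I$, which is principal by our hypothesis \cite[Lemma~2.3]{Zhang}.
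The complement of the finitely many resulting elements of $I$ belongs to $\mathcal Z$.
\end{proof}

\paragraph{Positive cases.}
The following proposition is proved in ZFC.

\begin{proposition}\label{prop:positive}
Enochs' conjecture holds for Artin algebras of finite representation type and for complete discrete valuation rings.
Over any Dedekind domain, it holds for covering classes closed under extensions.
\end{proposition}
\begin{proof}
Let $X=\varinjlim C_i$ with the $C_i$ in a covering class $\cC$, and let $p:C\to X$ be a cover with kernel $Y$.
The pure epimorphism $\bigoplus C_i\to X$ factors through $p$, so $p$ is a pure epimorphism.
We must show that $Y=0$.
A pure-injective summand of $Y$ is the image of an idempotent $e\in\End C$, and $p(1-e)=p$ forces $e=0$.
Thus \emph{$Y$ has no nonzero pure-injective summand.}

In finite representation type every module is a direct sum of finitely generated ones \cite{RT}, so $Y=0$.
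Let now $R$ be a Dedekind domain with fraction field $Q\ne R$.
A module with nonzero torsion has a nonzero summand which is cyclic torsion or injective \cite{Kaplansky}.
Hence $Y$ is torsion-free and reduced.
If $R$ is a complete discrete valuation ring, a pure submodule of rank one in $Y$ would be isomorphic to the pure-injective module $R$.
So again $Y=0$.

Finally let $\cC$ be closed under extensions.
Then $\Ext^1(C',Y)=0$ for all $C'\in\cC$, by Wakamatsu's lemma \cite[Lemma~5.13]{GT}.
Consider the pure-injective envelope $\widehat Y=\Ext^1(Q/R,Y)$.
It is reduced, and $\widehat Y/Y=\Ext^1(Q,Y)$ is a $Q$-vector space.
Let $q:C'\to\widehat Y/Y$ be a cover.
For $0\ne r\in R$, write $r^{-1}q=qu$; then $q(ru)=q$, so $r$ is invertible on $C'$.
The map $q$ lifts to the reduced module $\widehat Y$, and hence $q=0$.
Therefore $\Hom(C,\widehat Y/Y)=0$.
If $Y\neq0$, then $C$ is not torsion, so $Y=\widehat Y$, a contradiction.
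\end{proof}

\section{Main construction}

Throughout this section we assume that there is no uncountable measurable cardinal.

\paragraph{Setup.}
Let $\Lambda$ be a finite-dimensional algebra over an arbitrary field $k$.
Suppose that $T$ is a $\Lambda\otimes_k\Omega$-module of finite dimension over $\Omega$ such that
\begin{equation}\label{eq:nonconstant}
T_\Lambda\notin\Add N\qquad\text{for every finite-dimensional $\Lambda$-module $N$.}
\end{equation}

\begin{theorem}\label{thm:construction}
There is a covering class of $\Lambda$-modules which contains all finite-dimensional modules and omits a module of countable dimension.
In particular, it is not closed under unions of countable chains.
\end{theorem}

Choose a finite-dimensional $\Lambda$-submodule which spans $T$ over $\Omega$, and let $\mathcal T$ be the $\cO$-submodule of the constant sheaf $T$ that it generates.
Then $\Lambda$ acts on $\mathcal T$, and as a vector bundle $\mathcal T$ is a sum of line bundles $\cO(n)$ with $n\ge0$.
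Put $P=H^0(\mathcal T(-1))$ and $P'=H^0(\mathcal T)$.
Checking on each $\cO(n)$, one gets a $\Lambda$-linear exact sequence
\begin{equation}\label{eq:resolution}
0\longrightarrow\cO(-1)\otimes_kP\longrightarrow\cO\otimes_kP'\longrightarrow\mathcal T\longrightarrow0,
\end{equation}
with first map $f\otimes y\mapsto f\otimes ty-tf\otimes y$.
For a Kronecker module $X=(a,b:X_1\to X_2)$, define the $\Lambda$-module
\[
F(X)=(X_2\otimes_kP')/\langle az\otimes ty-bz\otimes y\mid z\in X_1,\ y\in P\rangle.
\]
The functor $F$ commutes with sums and products.
It has a right adjoint $G$, where $G(Y)$ is the pair of projections
\[
\{(\varphi,\psi)\in\Hom_\Lambda(P',Y)^2\mid \varphi(ty)=\psi(y)\text{ for }y\in P\}\rightrightarrows\Hom_\Lambda(P',Y).
\]
Tensor \eqref{eq:resolution} with $\cO(D)$ or $\Omega$ and take sections.
Since $H^1(\cO(-1)(D))=0$, we obtain
\[
F(X_D)=H^0(\mathcal T(D))\ \subseteq\ T=F(X_\Omega).
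\]

Decompose $G(T)=(Z\otimes_k\Omega)\oplus X(W)$ as in Fact~\ref{fact:kronecker}(2).
For a $\Lambda$-map $h$ from $F(X)$ to $T$, or to a submodule of $T$, let
\[
h^\flat:X\longrightarrow G(T)\longrightarrow X(W)
\]
be its adjoint followed by the projection.

Each composition factor of the $\Omega[x]$-module $W$ is a function field $\Omega'=k(t,x)$, finite over both $k(t)$ and $k(x)$.
Call $[\Omega':k(t)]/[\Omega':k(x)]$ its \emph{slope}.
Grouping primary components gives a finite decomposition $W=\bigoplus_rW_r$, where the composition factors of $W_r$ have slope $r$.
For a point $\pi$, let $t^*\pi$ and $x^*\pi$ be the divisors of zeros of $\pi(t)$ and $\pi(x)$ in $\Omega'$.
Choose disjoint countably infinite sets $D,D'$ of points such that, in every composition factor,
\begin{equation}\label{eq:independent}
x^*\pi\text{ and }t^*\rho\text{ have disjoint supports whenever }\pi,\rho\in D\cup D'\text{ are distinct}.
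\end{equation}
This can be done one point at a time, since each choice excludes only finitely many later ones.
Put
\[
K=F(X_D),\qquad M=F(X_{D'}),
\]
and define
\begin{equation}\label{eq:class}
\cC=\{X\mid g^*:\Pext(M,K)\to\Pext(X,K)\text{ is zero for every }g:X\to M\}.
\end{equation}
This class contains all finite-dimensional modules.
We shall show that it is covering and that $M\notin\cC$.

\paragraph{The key proposition.}
Let $\mathfrak F$ be the union of the ideals $[N]$ over all finite-dimensional $N$.

\begin{lemma}\label{lem:control}
\leavevmode
\begin{enumerate}
\item There is a finite-dimensional module $N$ such that, for every Kronecker module $X$, each map $h$ from $F(X)$ to $K$, $M$ or $T$ with $h^\flat=0$ lies in $[N]$.
\item If $h:K\to T$ or $h:T\to T$ lies in $\mathfrak F$, then $h^\flat=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If the target of $h$ is $Y$, then $h$ factors through $F$ applied to $G(Y)\cap(Z\otimes_k\Omega)$.
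It suffices to show that each of these three intersections lies in $\Add$ of a finite-dimensional Kronecker module.
This is clear for $Y=T$.
We treat $Y=K$, the case of $M$ being the same.

The two spaces of $G(Y)$ are kernels of fixed matrices over $\Lambda$ acting on finite powers of $Y$.
Thus $G$ can be applied to $\mathcal T$, and it commutes with $H^0$ and with tensoring by $\cO(D)$.
Our intersection is therefore $H^0(\mathcal G(D))$, where $\mathcal G=G(\mathcal T)\cap(Z\otimes_k\Omega)$ is a pair of coherent sheaves with generic fibre $Z\otimes_k\Omega$.
Choose a line bundle $\mathcal L\subseteq\Omega$ with $\mathcal G\subseteq Z\otimes_k\mathcal L$.
The quotient has finite length, so $H^0(\mathcal G(D))$ is the kernel of a morphism $Z\otimes_kH\to Z'$, with $H=H^0(\mathcal L(D))$ and $Z'$ finite-dimensional.
The corresponding linear map $H\to\Hom(Z,Z')$ has a kernel $H'$ of finite codimension.
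Hence $H^0(\mathcal G(D))$ is the direct sum of $Z\otimes_kH'$ and a finite-dimensional module.

(2) Here $h^\flat$ factors through some $G(N_0)^{(J)}$ with $N_0$ finite-dimensional.
By \eqref{eq:eval}, nonzero morphisms from $X_D$ or $X_\Omega$ to $X_\Omega$ are injective.
So $X_D$ and $X_\Omega$ have no nonzero morphism to an indecomposable summand of $G(N_0)$ which embeds in $X_\Omega$.
By Fact~\ref{fact:kronecker}(1), the other indecomposable summands have no nonzero morphism to $X(W)$, which is a sum of copies of $X_\Omega$.
\end{proof}

Call a $k$-subspace $U\subseteq W$ \emph{$D$-bounded} if $U\subseteq H^0(\mathcal E(D))$ for a coherent subsheaf $\mathcal E$ of the constant sheaf $W$; define \emph{$D'$-bounded} likewise.
Such a subspace has countable dimension.
The property passes to intersections with $\Omega$-subspaces and to images under $\Omega$-linear maps.
The images of $G(K)$ and $G(M)$ in $W$ are $D$-bounded and $D'$-bounded, respectively.
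If $U$ is a $D$-bounded subspace of a composition factor $\Omega'$, there is a divisor $A$ of $\Omega'$ with
\begin{equation}\label{eq:bounded}
\dv(u)\ge-A-\sum_{\pi\in D}t^*\pi\qquad(0\ne u\in U).
\end{equation}
Infinite sums of divisors are read place by place.

\begin{lemma}\label{lem:poles}
For a $k$-subspace $U\subseteq W$, put $(U:B_D)=\{w\in W\mid f(x)w\in U\text{ for all }f\in B_D\}$.
\begin{enumerate}
\item If $U$ is $D'$-bounded, then $(U:B_D)=0$.
The same holds with $D$ and $D'$ interchanged.
\item If $U\subseteq W_r$ is $D$-bounded, then $(U:B_D)$ is zero for $r<1$ and finite-dimensional for $r=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W'\subseteq W$ be an $\Omega[x]$-submodule and $\bar U$ the image of $U$ in $W/W'$.
Then $(U:B_D)\to(\bar U:B_D)$ has kernel $(U\cap W':B_D)$.
So we may replace $W$ by a composition factor $\Omega'$.
Let $0\ne w\in(U:B_D)$.
We apply the bound \eqref{eq:bounded} to $w$ and to all $w/\pi(x)$ with $\pi\in D$, noting that the divisors $x^*\pi$ have pairwise disjoint supports.

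In (1) this gives $\dv(w)\ge-A+\sum_{\pi\in D}x^*\pi-\sum_{\rho\in D'}t^*\rho$.
By \eqref{eq:independent}, $w$ has infinitely many zeros, which is absurd.

In (2) it gives
\[
\dv(w)\ge-A+\sum_{\pi\in D}(x^*\pi-t^*\pi).
\]
The terms of the sum have pairwise disjoint supports, by \eqref{eq:independent}, and degrees $(1-r)[\Omega':k(x)]\deg\pi\ge0$.
So each nonzero term has a positive coefficient.
Since $w$ has finitely many zeros, almost all terms vanish.
This forces $r=1$, and it confines $w$ to one Riemann--Roch space, which is finite-dimensional.
\end{proof}

The next lemma is modelled on the classical proof that countable reduced torsion-free abelian groups are slender.

\begin{lemma}\label{lem:slender}
Let $\varphi:X_D^I\to X(W)$ be a morphism whose image in $W$ is $D$-bounded or $D'$-bounded.
Then $\varphi$ vanishes on $X_D^{I\setminus I_0}$ for some finite $I_0\subseteq I$.
\end{lemma}
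\begin{proof}
By induction on length we may again assume that $W=\Omega'$.
Choose a normalized valuation $v$ of $\Omega'/k$ with $v(x)<0$.
By \eqref{eq:bounded}, $v$ is bounded below on the image, say by $-c$.
For $y\in B_{D,m}^I$ we have $t^my\in B_D^I$ and $\varphi(t^my)=x^m\varphi(y)$.
Thus
\begin{equation}\label{eq:continuity}
v(\varphi(y))\ge m-c\qquad(y\in B_{D,m}^I).
\end{equation}

Put $\mathcal Z=\{J\subseteq I\mid\varphi(B_D^J)=0\}$.
\emph{We claim that $\varphi(B_{D,m}^J)=0$ implies $J\in\mathcal Z$.}
For $z\in k^J$ and $f\in B_D$ one has $\varphi(fz)=f(x)\varphi(z)$.
Taking $0\ne f\in B_{D,m}$ gives $\varphi(z)=0$, so $\varphi$ kills $B_D\otimes_kk^J$.
Since $B_{D,m}$ has finite codimension, $B_D^J=B_{D,m}^J+B_D\otimes_kk^J$, and the claim follows.

Suppose that $J_n\notin\mathcal Z$ for $n<\omega$, and that each index lies in only finitely many $J_n$.
By the claim we can choose, in turn, integers $m_0<m_1<\cdots$ and elements $y_n\in B_{D,m_n}^{J_n}$ with $\varphi(y_n)\ne0$ and $m_{n+1}-c>v(\varphi(y_n))$.
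Consider the linear map
\[
k^\omega\longrightarrow\varphi(B_D^I),\qquad(c_n)\longmapsto\varphi\Bigl(\sum_nc_ny_n\Bigr).
\]
If $c_n$ is the first nonzero entry, then \eqref{eq:continuity}, applied to the sum of the later terms, shows that the value has the same valuation as $\varphi(y_n)$.
So the map is injective, although its target has countable dimension.
This contradiction allows us to apply Lemma~\ref{lem:ideal}.
\end{proof}

\begin{proposition}[The key proposition]\label{prop:key}
With $N$ as in Lemma~\ref{lem:control}, the following hold for every set $I$.
\begin{enumerate}
\item[\textup{(a)}] For each $h:K^I\to K$ there is a finite $I_0\subseteq I$ such that $h|_{K^{I\setminus I_0}}\in[N]$.
\item[\textup{(b)}] Every map $K^I\to M$ lies in $[N]$.
\item[\textup{(c)}] The ring $\bar E=\End(K)/[N]$ is semiprimary.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $K^I=F(X_D^I)$, statement (a) follows from Lemma~\ref{lem:slender}, applied to $h^\flat$, and Lemma~\ref{lem:control}(1).
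For $h:K^I\to M$, the morphism $h^\flat$ vanishes on a cofinite subproduct by Lemma~\ref{lem:slender}, and on each factor by \eqref{eq:eval} and Lemma~\ref{lem:poles}(1).
So $h^\flat=0$, which gives (b).

By \eqref{eq:eval} and Lemma~\ref{lem:control}, restriction to $K$ and the map $h\mapsto h^\flat(1)$ give bijections
\begin{equation}\label{eq:ring}
\End_\Lambda(T)/\mathfrak F\cong\Hom_\Lambda(K,T)/\mathfrak F\cong W.
\end{equation}
Thus $W$ is a ring, and it is nonzero by \eqref{eq:nonconstant}.
The operators $t$ and $x$ on $W$ are left and right multiplication by $t\in\Omega\subseteq\End_\Lambda(T)$.
By \eqref{eq:ring}, an endomorphism of $K$ extends uniquely modulo $\mathfrak F$ to an endomorphism of $T$.
This defines a ring homomorphism $\End(K)\to W$, whose kernel is $[N]$ by Lemma~\ref{lem:control}.
We identify $\bar E$ with its image.

\emph{We claim that $W_rW_{r'}\subseteq W_{rr'}$.}
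The $\Omega$-bimodule $W_r\otimes_\Omega W_{r'}$ is filtered by tensor products $k(t,x)\otimes_{k(x)}k(x,y)$ of function fields of slopes $r$ and $r'$.
Each of these commutative Artinian rings is filtered by its residue fields $\Omega''=k(t,x,y)$.
As a bimodule, $\Omega''$ is a sum of copies of its subfield $k(t,y)$, which has slope
\[
\frac{[\Omega'':k(t)]}{[\Omega'':k(y)]}=\frac{[\Omega'':k(t)]}{[\Omega'':k(x)]}\cdot\frac{[\Omega'':k(x)]}{[\Omega'':k(y)]}=rr'.
\]
Multiplication is a bimodule map, so the claim follows.

Now $\bar E\subseteq(U:B_D)$, where $U$ is the image of $G(K)$.
By Lemma~\ref{lem:poles}(2), the projection of $\bar E$ to $W_r$ is zero for $r<1$ and finite-dimensional for $r=1$.
Only finitely many slopes occur, so by the claim $\bar E\cap\bigoplus_{r>1}W_r$ is a nilpotent ideal of finite codimension in $\bar E$.
This proves (c).
\end{proof}

\paragraph{Verification of the covering class.}
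Only the conclusions of the key proposition are needed here.

\begin{proposition}\label{prop:covers}
Let $K,M,N$ be modules over an Artin algebra, with $N$ finitely generated, which satisfy \textup{(a)--(c)} of Proposition~\ref{prop:key}.
Then the class $\cC$ defined by \eqref{eq:class} is covering.
\end{proposition}
\begin{proof}
By Fact~\ref{fact:add}, removing from $K$ a summand in $\Add N$ changes neither $\cC$ nor the hypotheses.
So by Lemma~\ref{lem:strip} we may assume that $[N]$ is nilpotent in $\End K$.
Then the idempotents of $\bar E$ lift to $\End K$.
Write $\overline{\Hom}$ for maps modulo $[N]$.

Fix a module $X$ and put
\[
S_X=\sum_{g:X\to M}g^*\Pext(M,K)\ \subseteq\ \Pext(X,K).
\]
This is a left $\bar E$-module, because $\Add N$ consists of pure-injective modules.
By (c) it has a projective cover $\bigoplus_{i\in I}\bar Ee_i\to S_X$, with idempotents $e_i\in\End K$.
The image of $e_i$ belongs to $\Pext(X,e_iK)$, and by Fact~\ref{fact:pext} these classes assemble to a class in $\Pext(X,\prod_ie_iK)$.
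Use Lemma~\ref{lem:strip} to write $\prod_ie_iK=K_X\oplus K''$, with $K''\in\Add N$ and $[N]$ nilpotent in $\End K_X$.
Let
\[
\eta:\quad0\longrightarrow K_X\longrightarrow C\overset{p}{\longrightarrow}X\longrightarrow0
\]
be the component of our class at $K_X$.
By (a), $\overline{\Hom}(K_X,K)\cong\bigoplus_i\bar Ee_i$, and the connecting map
\begin{equation}\label{eq:connecting}
\overline{\Hom}(K_X,K)\longrightarrow S_X,\qquad f\longmapsto f_*\eta,
\end{equation}
is the chosen projective cover.
In particular $p^*S_X=0$.

\emph{The module $C$ belongs to $\cC$.}
Let $g:C\to M$.
By (b), $g|_{K_X}$ factors through a module in $\Add N$.
This module is pure-injective and $\eta$ is pure, so $g|_{K_X}$ extends to a map $g_0:C\to M$ in $[N]$.
Hence $g=g_0+g_1p$ for some $g_1:X\to M$.
On $\Pext(M,K)$ we have $g_0^*=0$, since $\Add N$ consists of pure-projective modules, and $p^*g_1^*=0$, since $p^*S_X=0$.

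\emph{The map $p$ is a precover.}
If $u:C'\to X$ with $C'\in\cC$, then $u^*S_X=0$ by \eqref{eq:class}.
So $u^*\eta=0$ by Fact~\ref{fact:pext}, and $u$ lifts to $C$.

\emph{The map $p$ is a cover.}
Let $ps=p$, and let $\alpha$ be the restriction of $s$ to $K_X$.
Then $\alpha_*\eta=\eta$.
As \eqref{eq:connecting} is a projective cover, composition with $\alpha$ is bijective on $\overline{\Hom}(K_X,K)$.
The functor $\overline{\Hom}(K_X,-)$ commutes with products by Fact~\ref{fact:add}, so composition with $\alpha$ is also bijective on $\overline{\Hom}(K_X,K_X)$.
Thus $\alpha$ is a unit modulo the nilpotent ideal $[N]$.
It follows that $\alpha$, and hence $s$, is an automorphism.
\end{proof}

\paragraph{Nonclosedness under filtered colimits.}
Enumerate $D'$, let $D'_n$ consist of its first $n$ points, and put $M_n=F(X_{D'_n})=H^0(\mathcal T(D'_n))$.
These finite-dimensional modules form a chain with union $M$.
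Put
\[
U_n=\{h^\flat(1)\mid h:M_n\to K\}\subseteq W.
\]
The tower $\Hom(M_n,K)$ maps onto the descending chain $(U_n)$.
If $U$ is the image of $G(K)$ in $W$, then $U_n\subseteq(U:B_{D'_n})\subseteq U$.
So the $U_n$ have countable dimension, and their intersection is zero by Lemma~\ref{lem:poles}(1).

Since $D$ is infinite, there is a nonzero $f\in\Omega$ with $f\cO(D'_n)\subseteq\cO(D)$: divide the product of the points in $D'_n$ by a product of sufficiently many distinct points of $D$.
Multiplication by $f$ is an automorphism of $T$ which sends $M_n$ into $K$.
Its class in the nonzero ring \eqref{eq:ring} is a unit, so $U_n\ne0$.
By Fact~\ref{fact:pext} and Lemma~\ref{lem:tower}, $\Pext(M,K)\ne0$.
Taking $g=1_M$ in \eqref{eq:class} gives $M\notin\cC$.
Together with Propositions~\ref{prop:key} and~\ref{prop:covers}, this establishes Theorem~\ref{thm:construction}.

\paragraph{Algebras of infinite representation type.}
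We use the second Brauer--Thrall theorem \cite{Bautista,Bongartz85}: a finite-dimensional algebra of infinite representation type over an algebraically closed field has infinitely many nonisomorphic indecomposable modules of some fixed finite dimension.

\begin{theorem}\label{thm:algebras}
A finite-dimensional algebra $\Lambda$ over a perfect field $k$ satisfies Enochs' conjecture if and only if it has finite representation type.
In infinite type, the conclusion of Theorem~\ref{thm:construction} holds.
\end{theorem}
\begin{proof}
Finite type is covered by Proposition~\ref{prop:positive}.
In infinite type we must find $T$ satisfying \eqref{eq:nonconstant}.

The algebra $\bar\Lambda=\Lambda\otimes_k\bar k$ also has infinite type.
Otherwise its finitely many indecomposable modules would be defined over one finite extension of $k$, and every $\Lambda$-module $Y$, being a summand of $Y\otimes_k\bar k$, would lie in $\Add$ of one finite-dimensional module.
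So for some $d$ the variety of $d$-dimensional $\bar\Lambda$-modules has infinitely many $\mathrm{GL}_d$-orbits.
Take a minimal closed invariant subset with infinitely many orbits.
It is irreducible, and it has no dense orbit, since an orbit is open in its closure.
Choose in it an element $z$ whose orbit has maximal dimension, an element outside the closure of that orbit, and an irreducible curve through both.
No dense open part of the curve lies in a single orbit: the closure of that orbit would contain $z$, so it would be the orbit of $z$.
Hence the generic point of the curve defines a module $T'$ over its function field $\Omega_2$ which is not obtained from a $\bar\Lambda$-module by extension of scalars.

The structure constants of $T'$ lie in a subfield $\Omega_1\subseteq\Omega_2$ which is finite over $k(t)$ for some transcendental $t$.
Write $T'=T\otimes_{\Omega_1}\Omega_2$.
Suppose that $T_\Lambda\in\Add N$ with $N$ finite-dimensional.
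Put $\Gamma=\End N$, $\Delta=\Gamma/\rad\Gamma$ and $H=\Hom_\Lambda(N,T)$.
Then $H$ is a finitely generated $\Gamma\otimes_k\Omega_1$-module, it is projective over $\Gamma$, and $T\cong H\otimes_\Gamma N$.
As $k$ is perfect, $\Delta\otimes_k\Omega_1$ is the quotient of $\Gamma\otimes_k\Omega_1$ by its radical.
Since
\[
\Tor_1^{\Gamma\otimes_k\Omega_1}(H,\Delta\otimes_k\Omega_1)=\Tor_1^\Gamma(H,\Delta)=0,
\]
the module $H$ is projective over $\Gamma\otimes_k\Omega_1$.
Therefore $T'$ is a summand of a finite power of $N\otimes_k\Omega_2$.
Finite-dimensional indecomposable $\bar\Lambda$-modules stay indecomposable under extension of scalars, so by the Krull--Schmidt theorem $T'$ comes from a $\bar\Lambda$-module.
This contradiction proves \eqref{eq:nonconstant}.
\end{proof}

\paragraph{Commutative rings.}
The ring in the next proof need not contain a field, so we apply Proposition~\ref{prop:covers} directly.

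\begin{theorem}\label{thm:commutative}
Enochs' conjecture fails for any commutative ring $R$ having a maximal ideal $\mathfrak m$ with $\dim_{R/\mathfrak m}\mathfrak m/\mathfrak m^2\ge2$.
A complete commutative Noetherian local ring satisfies the conjecture if and only if it is a principal ideal ring.
\end{theorem}
\begin{proof}
A covering class over a quotient $R/\mathfrak a$ is covering over $R$: one covers the submodule annihilated by $\mathfrak a$.
So we may assume that $\mathfrak m^2=0$ and that $\mathfrak m$ has a basis $a,b$ over $k=R/\mathfrak m$.
Then $R$ is an Artin algebra.
Send an $R$-module $Y$ to the Kronecker module
\[
\gr Y=(a,b:Y/Y\mathfrak m\to Y\mathfrak m).
\]
This functor commutes with products.
It is full: given a morphism $\gr Y\to\gr Y'$, lift its first component to a map from the projective cover of $Y$ to $Y'$; the second component shows that this map factors through $Y$.
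If $\gr h=0$, then $h$ has semisimple image, so $h\in[N]$ for $N=k$.
Finally, any Kronecker module with $X_2=aX_1+bX_1$ has the form $\gr Y$: divide the free module with top $X_1$ by the kernel of $X_1\otimes_k\mathfrak m\to X_2$.

Take disjoint countably infinite sets $D,D'$ of points, and modules $K,M$ with $\gr K=X_D$ and $\gr M=X_{D'}$.
Lemmas~\ref{lem:poles} and~\ref{lem:slender} use only the $\Omega[x]$-module $W$ and \eqref{eq:independent}, so they apply to $W=\Omega$ with $x=t$.
They show that morphisms $X_D^I\to X_D$ vanish on a cofinite subproduct, that $\Hom(X_D^I,X_{D'})=0$, and that $\End X_D$ is finite-dimensional.
Hence $K,M,N$ satisfy (a)--(c), and the class \eqref{eq:class} is covering.

Lift the basis elements $t^m/\pi$ of $B_{D',1}=M/M\mathfrak m$ to $M$, and let $M_n$ be generated by those with $\pi\in D'_n$.
Then $\gr M_n=X_{D'_n}$ for $n\ge1$, and $M=\bigcup M_n$.
The tower $\Hom_R(M_n,K)$ maps onto the spaces $\Hom(X_{D'_n},X_D)$, which embed in $B_D$ by evaluation at $1$.
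As before, they are nonzero and have zero intersection.
Thus $\Pext(M,K)\ne0$, so $M\notin\cC$, whereas every $M_n$ belongs to $\cC$.

This proves the first assertion.
If $R$ is a complete Noetherian local ring with $\dim_{R/\mathfrak m}\mathfrak m/\mathfrak m^2\le1$, then it is a complete discrete valuation ring or an Artinian principal ideal ring.
The latter has finite representation type, so Proposition~\ref{prop:positive} applies in both cases.
\end{proof}

\end{document}
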